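\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\textbf{Remark}}
\newtheorem{exe}[theorem]{\textbf{Example}}
\numberwithin{equation}{section}

\title[Optimal weighted volume conditions]{Optimal weighted volume conditions for elliptic differential inequalities with a potential on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B09; 35B53; 35J92; 58J05}

\begin{document}

\begin{abstract}
We study nonnegative solutions of $\Delta_pu+Vu^\sigma\le0$ on complete weighted manifolds, for all $p>1$ and $\sigma>p-1$. For an arbitrary nondecreasing bound on $|\log V|$, we determine exactly which bounds on the integrals of $V^{-(p-1)/(\sigma-p+1)}$ over geodesic annuli force $u\equiv0$. The criterion contains the theorem of Mastrolia, Monticelli and Punzo, as well as the integral test for $V\equiv1$ which was conjectured by Grigor'yan, Sun and Verbitsky and recently proved. The direct analogue of that test turns out to be false, already for potentials $V=r^{o(1)}$. The proof rests on a comparison theorem: if a positive solution exists on some manifold, then one exists on a model manifold with smaller weighted volumes.
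\end{abstract}

\maketitle

\section{Introduction}

Whether the inequality
\begin{equation}\label{lapl}
\Delta u+V(x)u^\sigma\le0
\end{equation}
has a positive solution on a complete manifold depends on a balance between the size of the manifold at infinity and the size of the potential $V$. The purpose of this paper is to find the exact form of the nonexistence criteria which express this balance through weighted volumes of geodesic balls. We treat the more general inequality
\begin{equation}\label{gen}
\frac1{a(x)}\diver\big(a(x)|\nabla u|^{p-2}\nabla u\big)+V(x)u^\sigma\le0\qquad\text{on }M .
\end{equation}
Throughout, $M$ is a connected, complete, noncompact Riemannian manifold without boundary, $a$ is positive and locally Lipschitz, $V\in L^1_{\loc}(M)$ is positive a.e., $p>1$ and $\sigma>p-1$. We put $d\mu=a\,d\mu_0$, where $\mu_0$ is the Riemannian measure. We write $r(x)$ for the distance from a fixed point $o$, $B_R=\{r<R\}$, and
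\begin{equation}\label{exponents}
q=\sigma-p+1,\qquad \alpha=\frac{p\sigma}{q},\qquad \beta=\frac{p-1}{q},\qquad \kappa=\frac1{\beta(\sigma+1)} .
\end{equation}

In $\R^m$ the subject goes back to Gidas and Spruck \cite{GiSp}, and it was developed systematically by Mitidieri and Pohozaev \cite{MP}. Their results exclude positive solutions of \eqref{lapl} in $\R^m$ when
\begin{equation}\label{liminf}
\liminf_{R\to\infty}R^{-\alpha}\int_{B_R}V^{-\beta}\,d\mu<\infty .
\end{equation}
On a general manifold, Grigor'yan and Kondratiev \cite{GK} proved nonexistence for $p=2$ under a condition of the form
\begin{equation}\label{HP}
\int_{B_R\setminus B_{R/2}}V^{-\beta+\eps}\,d\mu\le CR^{\alpha+C_0\eps}(\log R)^k
\qquad\text{for all large $R$ and all small $\eps>0$},
\end{equation}
with $k<\beta$. For $V\equiv1$ the critical value $k=\beta$ was reached by Grigor'yan and Sun \cite{GS}; see \cite{Sun} for $p\neq2$. Mastrolia, Monticelli and Punzo \cite[Theorem 1.5]{MMP} proved nonexistence for \eqref{gen} under each of three hypotheses:
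\begin{itemize}
\item[(HP1)] condition \eqref{HP} with $0\le k<\beta$;
\item[(HP2)] condition \eqref{HP} with $k=\beta$, together with the same bound for $V^{-\beta-\eps}$;
\item[(HP3)] condition \eqref{HP} with an additional factor $e^{-\eps\theta(\log R)^\tau}$ on the right, where $k\ge0$, $\theta>0$ and $\tau>\max\{1,q(k+1)/\sigma\}$.
\end{itemize}
Hypotheses of this kind are also used in recent work on other operators with a potential, see e.g.\ \cite{Zhao}.

More is known when $V\equiv1$. Grigor'yan, Sun and Verbitsky \cite{GSV} conjectured, for $p=2$, that no positive solution exists if $W(R)=\mu(B_R)$ satisfies
\begin{equation}\label{dini}
\int_1^\infty\Big(\frac{R^\alpha}{W(R)}\Big)^{1/\beta}\frac{dR}R=\infty .
\end{equation}
Gu, Hao, Huang and Sun \cite{GHHS1,GHHS2} proved this on weighted graphs, for all $p$, by decomposing the current of the Green function into paths. They allow a potential, but then use the measure $V\mu$ and the balls of a metric adapted to $V$, instead of the integrals in \eqref{HP}. On manifolds the test \eqref{dini} was proved, for all $p$ and $V\equiv1$, by Qin and Sun \cite{QS}. See also \cite{QSX}, which treats gradient terms and credits the test to Gu, Hao, Huang and Sun as well, and \cite{Cheng} for the fractional Laplacian.

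One would now expect \eqref{dini}, with $W(R)=\int_{B_R}V^{-\beta}d\mu$, to be the right condition for \eqref{gen}, at least when $V$ lies between two powers of $r$. We show that this is false, and we find the condition that replaces it. By a \emph{model counterexample} we mean a smooth complete model manifold, of any prescribed dimension $m\ge2$, with $a\equiv1$ and with a smooth positive radial potential, for which \eqref{gen} has a positive weak solution of class $C^1$. We begin with two special cases of the main result.

\begin{theorem}\label{thm1}
Let $W:[1,\infty)\to(0,\infty)$ be nondecreasing, and set
\[
\mathcal I(W)=\int_2^\infty\bigg[\frac1{\log R}\int_1^R\Big(\frac{r^\alpha}{W(r)}\Big)^{\kappa}\frac{dr}r\bigg]^{\sigma+1}\frac{dR}R .
\]
\begin{itemize}
\item[i)] Let $\mathcal I(W)=\infty$ and $\int_{B_R\setminus B_{R/2}}V^{-\beta}d\mu\le CW(R)$ for all large $R$. Suppose that, for some $C_0>0$, either $V\le C(1+r)^{C_0}$ a.e., or $\mu(B_R)\le CR^{C_0}$ for all large $R$. Then every nonnegative weak solution of \eqref{gen} vanishes.
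\item[ii)] Let $\mathcal I(W)<\infty$. Then there is a model counterexample with polynomial volume growth, with $V=r^{o(1)}$ as $r\to\infty$, and with $\int_{B_R}V^{-\beta}d\mu\le CW(R)$ for all $R\ge1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
Every nonnegative weak solution of \eqref{gen} vanishes if, for large $r$ and $R$, one of the following holds:
\begin{itemize}
\item[i)] $V\le e^{C_0(\log r)^\tau}$ with $\tau\ge1$, and
\[
\int_{B_R\setminus B_{R/2}}V^{-\beta}\,d\mu\le CR^\alpha(\log R)^k,\qquad k=\beta-\sigma\beta(\tau-1);
\]
\item[ii)] $V\le e^{C_0r^\tau}$ with $\tau>0$, and
\[
\int_{B_R\setminus B_{R/2}}V^{-\beta}\,d\mu\le CR^{\alpha-\sigma\beta\tau}(\log R)^k,\qquad k=\beta .
\]
\end{itemize}
Both statements are false for every larger value of $k$.
\end{theorem}

Let us comment on these results. By Hardy's inequality in the variable $\log r$, the condition $\mathcal I(W)=\infty$ implies \eqref{dini}. The two are equivalent if $W(R)/R^\alpha$ is nondecreasing. Thus Theorem \ref{thm1} applies to $W(R)=R^\alpha(\log R)^\beta$, to $R^\alpha(\log R\,\log\log R)^\beta$, and so on. Already for the first of these functions, it removes the lower bound on $V$ from \cite[Theorem 1.1]{MMP}. On manifolds of polynomial growth it requires no pointwise bound on $V$ at all. For irregular $W$ the two conditions differ, and Example \ref{ex1} shows that neither \eqref{dini} nor \eqref{liminf} implies nonexistence. Theorem \ref{thm2} concerns potentials which may grow faster than any power. An example in \cite[Section 5]{MMP} shows that the usual threshold can fail for them, and the theorem gives the correct one.

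To state the general result, set
\[
A_j=B_{2^j}\setminus B_{2^{j-1}}\quad(j\ge1),\qquad \eps_*=\min\{1,\beta/2\}.
\]

\begin{defi}\label{defH}
A \emph{profile} consists of an arbitrary sequence $W_j>0$ and a nonincreasing sequence $\eps_j\in(0,\eps_*]$, $j\ge1$. We associate with it
\begin{equation}\label{Sigma}
\phi_j=\Big(\frac{2^{j\alpha}}{W_j}\Big)^{\kappa},\qquad
\Sigma=\sum_{j=1}^\infty\phi_j\bigg(\eps_j\sum_{\substack{1\le i\le j\\ j-i<1/\eps_j}}\phi_i\bigg)^{\sigma}.
\end{equation}
\begin{itemize}
\item[i)] \emph{Condition (H1)} holds if $\sup_jj\eps_j<\infty$ and, for all large $j$,
\[
\int_{A_j}V^{-\beta+\eps_j}\,d\mu\le CW_j .
\]
\item[ii)] \emph{Condition (H2)} holds if there are numbers $v_j>0$ with $C^{-1}\le v_{j+1}/v_j\le C$ such that, for all large $j$,
\[
\int_{A_j}V^{-\beta}\Big[\Big(\frac V{v_j}\Big)^{\eps_j}+\Big(\frac V{v_j}\Big)^{-\eps_j}\Big]d\mu\le CW_j .
\]
\end{itemize}
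\end{defi}

Our main theorem decides, for every profile, whether these conditions imply nonexistence.

\begin{theorem}\label{main}
Let $p>1$, $\sigma>p-1$, and let $(W_j,\eps_j)$ be a profile.
\begin{itemize}
\item[i)] If $\Sigma=\infty$ and (H1) or (H2) holds, then every nonnegative weak solution of \eqref{gen} vanishes.
\item[ii)] If $\Sigma<\infty$, there is a model counterexample such that, for all $j\ge1$,
\begin{equation}\label{sharp}
\int_{A_j}V^{-\beta}\,d\mu\le CW_j,\qquad |\log V|\le\frac C{\eps_j}\ \text{ on }A_j,\qquad \log\mu(B_{2^j})\le C\Big(j+\frac1{\eps_j}\Big).
\end{equation}
In particular it satisfies (H2) with $v_j=1$, and it satisfies (H1) if $\sup_jj\eps_j<\infty$.
\end{itemize}
\end{theorem}

\begin{rem}
The earlier criteria correspond to two particular choices of $\eps_j$.
\begin{itemize}
\item[i)] Let $\eps_j=\eps_*/j$ and $W_j=2^{j\alpha}j^\beta$. The terms of $\Sigma$ are then comparable to $1/j$, and each of (HP1), (HP2), (HP3) implies (H1). So Theorem \ref{main} contains \cite[Theorem 1.5]{MMP}. It also shows that the bound on $V^{-\beta-\eps}$ in (HP2) can be dropped, and that in (HP3) any $k$ is allowed as soon as $\tau>1$.
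\item[ii)] Let $\eps_j=\eps_*$. Then $\Sigma$ is comparable to $\sum_j(2^{j\alpha}/W_j)^{1/\beta}$. Hence \eqref{dini}, with $W(R)=\int_{B_R}V^{-\beta}d\mu$, does imply nonexistence if $C^{-1}v_j\le V\le Cv_j$ on $A_j$ with $v_j$ as in (H2), for instance if $V$ is comparable to a power of $1+r$. For $V\equiv1$ this is the elliptic integral test of \cite{QS}.
\end{itemize}
\end{rem}

Theorem \ref{main} is derived from a comparison result, which applies to all powers of $V$ at once.

\begin{theorem}\label{comp}
Suppose that \eqref{gen} has a nontrivial nonnegative weak solution and that, for some $s_0,R_0>0$, the function $V^{-s_0}$ is integrable on $B_R\setminus B_{R_0}$ for every $R>R_0$. Then there is a model counterexample, with balls $B^*_R$, measure $\mu^*$ and potential $V^*$, such that
\[
\int_{B^*_{R_2}\setminus B^*_{R_1}}(V^*)^{-s}\,d\mu^*\le\int_{B_{R_2}\setminus B_{R_1-1}}V^{-s}\,d\mu
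\qquad\text{for all }s\in\R\text{ and }R_2>R_1\ge R_0+2 .
\]
\end{theorem}

Thus, up to the unit shift of the inner radius, any nonexistence criterion made of upper bounds for such integrals holds on all manifolds once it holds on models. Optimality in this paper always refers to the class of all manifolds and potentials obeying the given bounds. We do not assert that $\Sigma<\infty$ yields a solution on each of them.

The proof builds on the method of \cite{GHHS1,GHHS2}. Lemma \ref{green} is the continuous version of the Green function estimate in \cite[Section 2]{GHHS2}. The idea of following the current along paths, and of recording where they first cross each sphere, also comes from those papers. The new ingredients are the construction of a model by geometric means over the paths, an estimate on blocks of about $1/\eps_j$ consecutive annuli, and counterexamples for arbitrary profiles.

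Section \ref{sec2} contains the preliminary results and the proof of Theorem \ref{comp}. The nonexistence statements are proved in Section \ref{sec3}, and they are applied in Section \ref{sec4} to an inequality with a linear term. In Section \ref{sec5} we construct the counterexamples.

\section{Preliminary results}\label{sec2}

We use the notion of solution of \cite{MMP}.

\begin{defi}
A nonnegative function $u\in W^{1,p}_{\loc}(M)\cap L^\sigma_{\loc}(M,Vd\mu)$ is a \emph{weak solution} of \eqref{gen} if
\begin{equation}\label{weak}
\int_MVu^\sigma\psi\,d\mu\le\int_M|\nabla u|^{p-2}\langle\nabla u,\nabla\psi\rangle\,d\mu
\end{equation}
for every nonnegative $\psi\in W^{1,p}(M)\cap L^\infty(M)$ with compact support.
\end{defi}

We fix a Borel representative of $V$ with values in $(0,\infty)$. By the weak Harnack inequality \cite{Tr} and the connectedness of $M$, a nontrivial nonnegative weak solution has positive essential infimum on every ball.

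Let $K$ be a closed ball centered at $o$, so small that $\partial K$ is smooth. Let $\Omega\supset K$ be a relatively compact domain with smooth boundary, and put $D=\Omega\setminus K$. Consider the weak solution of
\[
\diver\big(a|\nabla G|^{p-2}\nabla G\big)=0\ \text{ in }D,\qquad G=G_0\ \text{ on }\partial K,\qquad G=0\ \text{ on }\partial\Omega,
\]
where $G_0>0$ is a constant. Then $0\le G\le G_0$, and $G\in C^1(\overline D)$ by \cite{Lie}. We extend $G$ by $G_0$ in $K$ and by $0$ outside $\Omega$. The divergence theorem gives
\begin{equation}\label{flux}
\int_D|\nabla G|^{p-2}\langle\nabla G,\nabla\psi\rangle\,d\mu=\int_{\partial K}\psi\,d\nu_0-\int_{\partial\Omega}\psi\,d\nu_1,\qquad\psi\in W^{1,p}(D),
\end{equation}
where $\nu_0,\nu_1$ have density $a|\nabla G|^{p-1}$ with respect to surface measure. The choices $\psi=1$ and $\psi=G$ show that they have the same positive mass. We choose $G_0$ so that \emph{$\nu_0$ and $\nu_1$ are probability measures}.

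\begin{lemma}\label{green}
If \eqref{gen} has a nontrivial nonnegative weak solution $u$, there is a constant $C_1$, independent of $\Omega$, such that
\[
G_0\le C_1,\qquad\int_MVG^\sigma\,d\mu\le C_1 .
\]
\end{lemma}

\begin{proof}
The function $w=G/u$ belongs to $W^{1,p}(M)\cap L^\infty(M)$ and vanishes outside $\Omega$. Since $u\nabla w=\nabla G-w\nabla u$, the monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$ gives
\[
w^{p-1}|\nabla u|^{p-2}\langle\nabla u,\nabla w\rangle\le|\nabla G|^{p-2}\langle\nabla G,\nabla w\rangle\qquad\text{a.e. on }M.
\]
Let $\delta>0$ and $c_K=\operatorname{ess\,inf}_Ku>0$. We use \eqref{weak} with $\psi=(w^\sigma-\delta^\sigma)_+$, and then \eqref{flux} with $\psi=(w^q-\delta^q)_+$:
\begin{align*}
\int_MVu^\sigma(w^\sigma-\delta^\sigma)_+\,d\mu
&\le\sigma\int_{\{w>\delta\}}w^{\sigma-1}|\nabla u|^{p-2}\langle\nabla u,\nabla w\rangle\,d\mu\\
&\le\sigma\int_{\{w>\delta\}}w^{q-1}|\nabla G|^{p-2}\langle\nabla G,\nabla w\rangle\,d\mu\\
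&=\frac\sigma q\int_{\partial K}(w^q-\delta^q)_+\,d\nu_0\le\frac\sigma q\Big(\frac{G_0}{c_K}\Big)^q .
\end{align*}
Letting $\delta\to0$ we obtain
\[
G_0^\sigma\int_KV\,d\mu\le\int_MVG^\sigma\,d\mu\le\frac\sigma q\Big(\frac{G_0}{c_K}\Big)^q .
\]
As $\sigma-q=p-1>0$, both bounds follow.
\end{proof}

We need Smirnov's decomposition theorem \cite[Theorem C]{Sm}, see also \cite{PS}, in the following form. \emph{Let $T$ be a compactly supported $\R^N$-valued measure on $\R^N$ whose divergence is a finite signed measure. Then there is a finite positive measure $\eta$ on the space of oriented simple rectifiable arcs $\theta$, parametrized by arc length, with these properties. The vector measure $T_0$ defined by $T_0(Y)=\int\big(\int_\theta\langle Y,\theta'\rangle\big)d\eta$ satisfies
\begin{equation}\label{smirnov}
|T|=|T_0|+|T-T_0|,\qquad \int F\,d|T_0|=\int\Big(\int_\theta F\Big)d\eta\quad\text{for all Borel }F\ge0 .
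\end{equation}
Moreover, the images of $\eta$ under the initial and final point maps are the positive and negative parts of $\diver T$.}

\begin{lemma}\label{paths}
Let $K\subset B_{R_0}$, $R>R_0$ and $\overline{B_R}\subset\Omega$. There are a probability measure $\eta$ and points $X_\rho=X_\rho(\theta)\in\{r=\rho\}$, $R_0\le\rho\le R$, jointly measurable in $(\rho,\theta)$, such that
\begin{equation}\label{P1}
\int\!\!\int_{\rho_1}^{\rho_2}F(X_\rho)\,d\rho\,d\eta\le\int_{B_{\rho_2}\setminus B_{\rho_1}}F\,|\nabla G|^{p-1}\,d\mu
\end{equation}
for all Borel $F\ge0$ and $R_0\le\rho_1<\rho_2\le R$, and such that, $\eta$-almost surely,
\begin{equation}\label{P2}
\int_\rho^R|\nabla G|(X_{\rho'})\,d\rho'\le G(X_\rho)\qquad\text{for all }\rho\in[R_0,R].
\end{equation}
\end{lemma}

\begin{proof}
By Nash's theorem, embed a neighborhood of $\overline\Omega$ isometrically in some $\R^N$. Let $T$ be the measure $-|\nabla G|^{p-2}\nabla G\,\mu$ restricted to $D$. By \eqref{flux}, $\diver T=\nu_0-\nu_1$. Hence the measure $\eta$ of Smirnov's theorem is a probability measure, and almost every arc runs from $\partial K$ to $\partial\Omega$. Since $|T_0|\le|T|$, almost every arc lies in $\overline D$, and
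\begin{equation}\label{mass}
\int\Big(\int_\theta F\Big)d\eta\le\int_DF\,|\nabla G|^{p-1}\,d\mu .
\end{equation}
Put $Y=-\nabla G/|\nabla G|$ where $\nabla G\ne0$, and $Y=0$ elsewhere. The first identity in \eqref{smirnov} forces $T_0=Y|T_0|$. The second one then gives $\int\big(\int_\theta(1-\langle Y,\theta'\rangle)\big)d\eta=0$. Therefore, along almost every arc, $\theta'=Y(\theta)$ a.e., and so
\begin{equation}\label{descent}
(G\circ\theta)'=-|\nabla G|\circ\theta\qquad\text{a.e.}
\end{equation}

Let $\ell$ be the length of $\theta$, let $t(\rho)$ be the first time at which $r\circ\theta=\rho$, and put $X_\rho=\theta(t(\rho))$. The hitting time is lower semicontinuous in $\rho$ and in the parametrized arc, which gives the measurability. The function $t$ is increasing and has the $1$-Lipschitz left inverse $r\circ\theta$. Hence $|t^{-1}(E)|\le|E|$ for every Borel set $E\subset[0,\ell]$, and
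\[
\int_\rho^RF(X_{\rho'})\,d\rho'\le\int_{t(\rho)}^{\ell}F(\theta(t))\,dt\qquad\text{for all Borel }F\ge0.
\]
Applying this to $F\mathbf 1_{B_{\rho_2}\setminus B_{\rho_1}}$ and using \eqref{mass}, we get \eqref{P1}. Applying it to $F=|\nabla G|$ and using \eqref{descent}, we get \eqref{P2}.
\end{proof}

The next result reduces the problem to one dimension.

\begin{proposition}\label{radial}
Under the assumptions of Theorem \ref{comp}, there are smooth positive functions $S,U$ on $(R_0+1,\infty)$ such that
\begin{equation}\label{moments}
\int_{R_1}^{R_2}U^{-s}S\,dr\le\int_{B_{R_2}\setminus B_{R_1-1}}V^{-s}\,d\mu\qquad\text{for all }s\in\R,\ R_2>R_1>R_0+1,
\end{equation}
and
\begin{equation}\label{oneD}
\gamma(r):=\int_r^\infty S^{-\frac1{p-1}}\,d\rho<\infty,\qquad\int^\infty\gamma^\sigma US\,dr<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Fix $K\subset B_{R_0}$. For $R>R_0+1$ choose $\Omega\supset\overline{B_R}$, and let $G$, $\eta$, $X_\rho$ be as above. By \eqref{P1} with $F=\mathbf 1_{\{\nabla G=0\}}$, the quantities
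\[
\hat S(\rho)=|\nabla G(X_\rho)|^{1-p},\qquad\hat U(\rho)=V(X_\rho)
\]
are positive and finite for almost every $(\rho,\theta)$. From Lemmas \ref{green} and \ref{paths} we get
\begin{gather}
\int\!\!\int_{\rho_1}^{\rho_2}\hat U^{-s}\hat S\,d\rho\,d\eta\le\int_{B_{\rho_2}\setminus B_{\rho_1}}V^{-s}\,d\mu\qquad(s\in\R),\label{A}\\
\int_\rho^R\hat S^{-\frac1{p-1}}\,d\rho'\le G(X_\rho)\le C_1,\label{B}\\
\int\!\!\int_{R_0}^RG(X_\rho)^\sigma\,\hat U\hat S\,d\rho\,d\eta\le C_1 .\label{C}
\end{gather}
Observe that
\[
|\log\hat S|+|\log\hat U|\le C\big(\hat S+\hat S^{-\frac1{p-1}}+\hat U\hat S+\hat U^{-s_0}\hat S\big),\qquad C=C(p,s_0).
\]
So, by \eqref{B} and by \eqref{A} with $s=0,-1,s_0$, for each fixed $\rho_2\le R$ we have
\begin{equation}\label{L1}
\int\!\!\int_{R_0}^{\rho_2}\big(|\log\hat S|+|\log\hat U|\big)\,d\rho\,d\eta\le C(\rho_2),
\end{equation}
with a constant independent of $R$.

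Fix a smooth probability density $\chi$ with compact support in $(0,1)$, and let $\EE$ denote integration with respect to $d\eta(\theta)\,\chi(h)\,dh$. For $R_0+1<\rho<R$ define the geometric means
\[
S_R(\rho)=\exp\EE\log\hat S(\rho-h),\qquad U_R(\rho)=\exp\EE\log\hat U(\rho-h).
\]
Their logarithms are convolutions with $\chi$. By \eqref{L1}, these logarithms and all their derivatives are locally bounded, uniformly in $R$. Hence, along a sequence $R\to\infty$, the functions $S_R,U_R$ converge locally uniformly to smooth positive functions $S,U$ on $(R_0+1,\infty)$.

Jensen's inequality gives $(U_R^{-s}S_R)(\rho)\le\EE\big[(\hat U^{-s}\hat S)(\rho-h)\big]$. Integrating in $\rho$, using \eqref{A} and letting $R\to\infty$, we obtain \eqref{moments}.

Now fix $\rho$ and $\delta>0$, and put $Z=G(X_{\rho-h})+\delta$. By Jensen's inequality and \eqref{B},
\[
e^{-\EE\log Z}\int_\rho^RS_R^{-\frac1{p-1}}\,d\rho'\le\EE\bigg[\frac1Z\int_\rho^R\hat S(\rho'-h)^{-\frac1{p-1}}\,d\rho'\bigg]\le1 .
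\]
Letting $\delta\to0$ we find
\[
0<\gamma_R(\rho):=\int_\rho^RS_R^{-\frac1{p-1}}\,d\rho'\le\exp\EE\log G(X_{\rho-h})\le C_1 .
\]
A third application of Jensen's inequality, together with \eqref{C}, yields
\[
\int_{R_0+1}^R\gamma_R^\sigma U_RS_R\,d\rho\le\int_{R_0+1}^R\EE\big[G(X_{\rho-h})^\sigma(\hat U\hat S)(\rho-h)\big]d\rho\le C_1 .
\]
Both assertions in \eqref{oneD} now follow from Fatou's lemma.
\end{proof}

Recall that a model manifold is $\R^m$ with a metric $dr^2+\psi(r)^2g_{\mathbb S^{m-1}}$. Its area function is $S=\omega_m\psi^{m-1}$, where $\omega_m$ is the area of $\mathbb S^{m-1}$. Two smooth positive functions $S,U$ on a half-line $[r_0,\infty)$, $r_0>0$, can be extended to smooth positive functions on $(0,\infty)$ with $S=\omega_mr^{m-1}$ and $U=1$ near $0$. They then define a smooth complete model with the potential $V=U(r)$. The next lemma is a form of the usual radial construction; compare \cite{GS,WX}.

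\begin{lemma}\label{exist}
Let $M$ be a model with area function $S$, let $a\equiv1$, and let $V=U(r)$ be smooth and positive. If \eqref{oneD} holds, then \eqref{gen} has a positive weak solution of class $C^1$.
\end{lemma}

\begin{proof}
Put $\bar\gamma=\min\{\gamma,1\}$ and
\[
P(r)=\int_0^r\bar\gamma^\sigma US\,d\rho,\qquad w(r)=\int_r^\infty\Big(\frac PS\Big)^{\frac1{p-1}}d\rho .
\]
The function $P$ is bounded, and $P/S=O(r)$ as $r\to0$. Hence $w$ is a positive bounded $C^1$ function on $M$, and $w\le C\bar\gamma$. The field $|\nabla w|^{p-2}\nabla w=-(P/S)\partial_r$ is locally Lipschitz, and its divergence is $-V\bar\gamma^\sigma\le-C^{-\sigma}Vw^\sigma$. Therefore $u=C^{-\sigma/q}w$ solves \eqref{gen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Restrict the functions $S,U$ of Proposition \ref{radial} to $[R_0+2,\infty)$, extend them as above, and apply Lemma \ref{exist}.
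\end{proof}

We close this section by rewriting the series $\Sigma$ of a profile. A \emph{block} is a nonempty set of the form
\[
\big\{j\ge1:\ 2^k\le1/\eps_j<2^{k+1},\ \ l2^k\le j<(l+1)2^k\big\},\qquad k,l=0,1,2,\dots
\]
Since $\eps_j$ is monotone, the blocks are finite intervals which partition the positive integers. We list them in increasing order as $Q_1,Q_2,\dots$, and we denote by $L_n$ the number $2^k$ attached to $Q_n$. Then $L_n$ is nondecreasing, and
\begin{equation}\label{blocks}
\#Q_n\le L_n,\qquad\frac1{2L_n}<\eps_j\le\frac1{L_n}\quad\text{for }j\in Q_n .
\end{equation}
Among the blocks with a given $k$, only the first and the last can have fewer than $2^k$ elements. Hence
\begin{equation}\label{defect}
\sum_{l\le n}(L_l-\#Q_l)\le4L_n .
\end{equation}

\begin{lemma}\label{series}
Let $\Phi_n=\sum_{j\in Q_n}\phi_j$. Then $\Sigma<\infty$ if and only if $\sum_nL_n^{-\sigma}\Phi_n^{\sigma+1}<\infty$.
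\end{lemma}

\begin{proof}
For nonnegative numbers $x_1,\dots,x_N$ we have
\begin{equation}\label{elem}
\Big(\sum_{j\le N}x_j\Big)^{\sigma+1}\le(\sigma+1)\sum_{j\le N}x_j\Big(\sum_{i\le j}x_i\Big)^\sigma .
\end{equation}
For $j\in Q_n$, the inner sum in \eqref{Sigma} includes all $i\in Q_n$ with $i\le j$. Thus \eqref{blocks} and \eqref{elem} give $\sum_nL_n^{-\sigma}\Phi_n^{\sigma+1}\le2^\sigma(\sigma+1)\Sigma$.

Conversely, let $n'$ be the least index such that $Q_{n'}$ contains an integer greater than $\min Q_n-2L_n$. For $j\in Q_n$, the inner sum in \eqref{Sigma} involves only indices in $Q_{n'}\cup\dots\cup Q_n$. This set has at most $4L_n$ elements, so $L_{n'}+\dots+L_n\le8L_n$ by \eqref{defect}. Divide $(0,\infty)$ into consecutive intervals of lengths $L_1,L_2,\dots$, and let $F$ equal $\Phi_n/L_n$ on the $n$-th one. On that interval the uncentered Hardy--Littlewood maximal function satisfies
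\[
\mathcal MF\ge\frac{\Phi_{n'}+\dots+\Phi_n}{8L_n}.
\]
By H\"older's inequality and the maximal theorem in $L^{\sigma+1}$,
\[
\Sigma\le8^\sigma\int_0^\infty F\,(\mathcal MF)^\sigma\le C\int_0^\infty F^{\sigma+1}=C\sum_nL_n^{-\sigma}\Phi_n^{\sigma+1}.\qedhere
\]
\end{proof}

\section{Proof of the nonexistence results}\label{sec3}

We shall use the identities
\begin{equation}\label{ident}
\alpha=p(1+\beta),\qquad(p-1)(1+\beta)=\sigma\beta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} i)]
Suppose that a nontrivial solution exists. We show that $\Sigma<\infty$. Under either condition $V^{-\beta+\eps_j}$, and hence $V^{-\beta/2}$, is integrable on $A_j$ for all large $j$. So Proposition \ref{radial} provides functions $S$, $U$, $\gamma$. The function $y=-\log\gamma$ increases strictly to $+\infty$, and $y'=S^{-1/(p-1)}/\gamma$. For $s>0$ one checks that
\[
(\gamma^\sigma US)^s\,(U^{-s}S)\,\big(e^{\lambda y}y'\big)^{(p-1)(1+s)}=1,\qquad\text{where }\lambda=\frac{q(s-\beta)}{(p-1)(1+s)} .
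\]
The three exponents add up to $p(1+s)$. By H\"older's inequality, for every compact interval $I\subset(R_0+1,\infty)$,
\begin{equation}\label{holder}
|I|^{p(1+s)}\le\Big(\int_I\gamma^\sigma US\Big)^s\Big(\int_IU^{-s}S\Big)\Big(\int_Ie^{\lambda y}y'\Big)^{(p-1)(1+s)} .
\end{equation}

From now on $n$ is large and $j\in Q_n$. Constants, including those in the symbol $O(\cdot)$, do not depend on $n$ or $j$. Let $I_j=[2^{j-1}+1,2^j]$, let $y_j\ge0$ be the value of $y$ at the midpoint of $I_j$, and put $E_j=\int_{I_j}\gamma^\sigma US$. Define
\[
\mathcal E_n=\frac1{L_n}+\sum_{j\in Q_n}E_j\quad\text{under (H1)},\qquad\qquad\mathcal E_n=\sum_{j\in Q_n}E_j\quad\text{under (H2)}.
\]
Under (H1) we have $j\le CL_n$ on $Q_n$. The number of blocks with a given value of $L_n$ is then bounded, so $\sum_n1/L_n<\infty$. In view of \eqref{oneD}, $\sum_n\mathcal E_n<\infty$ in both cases. By Lemma \ref{series} it is enough to prove that
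\begin{equation}\label{goal}
\Phi_n^{\sigma+1}\le CL_n^\sigma\,\mathcal E_n .
\end{equation}
Write $Q=Q_n$, $L=L_n$, $\mathcal E=\mathcal E_n$, and set
\[
\tilde E_j=E_j+\frac{\mathcal E}L,\qquad d_j=1+\min\{|y(I_j)|,L\},
\]
where $|y(I_j)|$ is the length of the interval $y(I_j)$. Then
\begin{equation}\label{ranges}
\frac{\mathcal E}L\le\tilde E_j\le\sum_{i\in Q}\tilde E_i\le2\mathcal E,\qquad1\le d_j\le2L .
\end{equation}

\smallskip
\noindent$(a)$ \emph{Estimate on one annulus.} Let $s=\beta\pm\eps_j$. Under (H1) we take only the lower sign, and we put $v_j=1$. By \eqref{moments} and the hypothesis,
\[
\int_{I_j}U^{-s}S\le CW_j\,v_j^{\mp\eps_j}.
\]
Let $I$ be the left half of $I_j$ for the upper sign, and the right half for the lower sign. Then $\lambda(y-y_j)\le0$ on $I$, and $1/|\lambda|\le CL$ by \eqref{blocks}. Hence
\[
\int_Ie^{\lambda y}y'\le e^{\lambda y_j}\min\Big\{|y(I_j)|,\frac1{|\lambda|}\Big\}\le Ce^{\lambda y_j}d_j .
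\]
We insert these bounds in \eqref{holder}. Since $|I|\ge2^{j-3}$ and $\beta/2\le s\le3\beta/2$, we obtain from \eqref{ident}
\begin{equation}\label{annulus}
\frac{2^{j\alpha}}{W_j}\le C\big(\tilde E_j\,d_j^\sigma\big)^\beta e^{\pm\eps_jz_j},\qquad
z_j=qy_j+\log\frac{\tilde E_j\,d_j^{p-1}}{2^{jp}\,v_j}.
\end{equation}

\smallskip
\noindent$(b)$ \emph{Choice of the sign.} Assume (H2). As $j$ runs through $Q$, the quantity $\log(2^{jp}v_j)$ varies by $O(L)$. By \eqref{ranges}, so does $\log(\tilde E_jd_j^{p-1})$. Thus there is a number $y_*$, depending only on the block, such that
\begin{equation}\label{z}
z_j=q(y_j-y_*)+O(L)\qquad\text{for all }j\in Q .
\end{equation}
For each $j$ we choose the sign in \eqref{annulus} so that $\pm(y_j-y_*)\le0$.

Assume (H1). Then $j\le CL$, $v_j=1$ and $1/L\le\mathcal E\le C$, so \eqref{z} holds with $y_*=0$. Since $y_j\ge0$, the lower sign, which is the one at our disposal, again gives $\pm(y_j-y_*)\le0$.

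In both cases \eqref{blocks} yields $\pm\eps_jz_j\le C-q|y_j-y_*|/(2L)$. Raising \eqref{annulus} to the power $\kappa$, we get
\begin{equation}\label{phi}
\phi_j\le C\,\tilde E_j^{\frac1{\sigma+1}}\Big(d_j\,e^{-c|y_j-y_*|/L}\Big)^{\frac\sigma{\sigma+1}},\qquad c=\frac q{2\beta\sigma}.
\end{equation}

\smallskip
\noindent$(c)$ \emph{Summation over the block.} The intervals $y(I_j)$ are pairwise disjoint. Each of them has a subinterval of length $d_j-1\le L$ which contains $y_j$. Therefore
\[
\sum_{j\in Q}d_j\,e^{-c|y_j-y_*|/L}\le\#Q+e^c\int_\R e^{-c|t-y_*|/L}\,dt\le CL .
\]
Summing \eqref{phi} over $Q$, and using H\"older's inequality and \eqref{ranges}, we obtain $\Phi_n\le C\mathcal E^{1/(\sigma+1)}L^{\sigma/(\sigma+1)}$. This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} i)]
Put $\varphi_j=(2^{j\alpha}/W(2^j))^\kappa$ for $j\ge0$. Since $W$ is nondecreasing,
\[
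C^{-1}\varphi_j\le\int_{2^{j-1}}^{2^j}\Big(\frac{r^\alpha}{W(r)}\Big)^\kappa\frac{dr}r\le C\varphi_{j-1}\qquad(j\ge1).
\]
Splitting the outer integral in $\mathcal I(W)$ at the points $2^{2^k}$, we see that
\begin{equation}\label{cesaro}
\mathcal I(W)<\infty\quad\Longleftrightarrow\quad\mathcal C(\varphi):=\sum_{k=0}^\infty2^{-k\sigma}\Big(\sum_{j=1}^{2^k}\varphi_j\Big)^{\sigma+1}<\infty .
\end{equation}
Take $W_j=W(2^j)$ and $\eps_j=\eps_*/j$. Then $\phi_j=\varphi_j$, and the inner sum in \eqref{Sigma} runs over all $i\le j$. By \eqref{elem},
\[
\mathcal C(\varphi)\le(\sigma+1)\sum_{j\ge1}\phi_j\Big(\sum_{i=1}^j\phi_i\Big)^\sigma\sum_{2^k\ge j}2^{-k\sigma}\le C\Sigma ,
\]
so $\Sigma=\infty$. It remains to check (H1). If $V\le C(1+r)^{C_0}$, then $V^{\eps_j}\le C$ on $A_j$, and (H1) follows. Suppose instead that $\mu(B_R)\le CR^{C_0}$. On the part of $A_j$ where $V\le2^{2jC_0/\beta}$ we still have $V^{\eps_j}\le C$. On the remaining part, $V^{-\beta+\eps_j}\le V^{-\beta/2}\le2^{-jC_0}$. Hence
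\[
\int_{A_j}V^{-\beta+\eps_j}\,d\mu\le CW_j+C\le C'W_j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
In case i), take $\eps_j=\eps_*j^{-\tau}$ and $W_j=2^{j\alpha}j^k$, so that $\phi_j=j^{-k\kappa}$. For any $k<\beta(\sigma+1)$, the $j$-th term of $\Sigma$ is comparable to $j^{-k/\beta-\sigma(\tau-1)}$.

In case ii), take $\eps_j=\eps_*2^{-j\tau}$ and $W_j=2^{j(\alpha-\sigma\beta\tau)}j^k$, so that $\phi_j=2^{j\tau\sigma/(\sigma+1)}j^{-k\kappa}$. The inner sum in \eqref{Sigma} is comparable to $\phi_j$, and the $j$-th term of $\Sigma$ is comparable to $j^{-k/\beta}$.

In both cases $V^{\eps_j}\le C$ on $A_j$ for large $j$, so (H1) holds. For the stated value of $k$ we have $\Sigma=\infty$, and Theorem \ref{main} i) applies. For every larger $k$ we have $\Sigma<\infty$. The counterexamples are then given by Theorem \ref{main} ii), proved in Section \ref{sec5}, because $B_R\setminus B_{R/2}$ is covered by two consecutive annuli $A_j$.
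\end{proof}

\section{An inequality with a lower order term}\label{sec4}

Let $p=2$ and $b\in L^\infty_{\loc}(M)$, and consider
\begin{equation}\label{lower}
\frac1a\diver(a\nabla u)+bu+Vu^\sigma\le0\qquad\text{on }M .
\end{equation}
Suppose that $z>0$ is a locally Lipschitz weak solution of $a^{-1}\diver(a\nabla z)+bz\ge0$. By \cite[Lemma 4.1]{MMP}, if $u$ is a nonnegative weak solution of \eqref{lower}, then $u/z$ is a nonnegative weak solution of \eqref{gen} with weight $az^2$ and potential $Vz^{\sigma-1}$. All our nonexistence results therefore carry over to \eqref{lower}. We record the simplest one.

\begin{proposition}
Let $W$ be nondecreasing with $\mathcal I(W)=\infty$, and suppose that
\[
\int_{B_R\setminus B_{R/2}}V^{-\frac1{\sigma-1}}\,z\,d\mu\le CW(R)\qquad\text{for all large }R .
\]
If $Vz^{\sigma-1}\le C(1+r)^{C_0}$ a.e., or if $\int_{B_R}z^2d\mu\le CR^{C_0}$ for all large $R$, then every nonnegative weak solution of \eqref{lower} vanishes.
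\end{proposition}

\begin{proof}
Here $\beta=1/(\sigma-1)$, so $(Vz^{\sigma-1})^{-\beta}az^2=V^{-\beta}az$. Apply Theorem \ref{thm1} i) to $u/z$.
\end{proof}

\section{Counterexamples}\label{sec5}

The proof in Section \ref{sec3} shows that, within the block $Q_n$, only an increment of order $L_n$ of the function $y=-\log\gamma$ matters. To build a solution, we distribute such an increment among the annuli of the block, roughly in proportion to $\phi_j$.

\begin{proof}[Proof of Theorem \ref{main} ii)]
By Lemma \ref{series}, the numbers
\[
b_n=\sum_{l\ge1}2^{-|n-l|}L_l^{-\sigma}\Phi_l^{\sigma+1}
\]
are finite and satisfy
\[
\sum_nb_n<\infty,\qquad b_n\ge L_n^{-\sigma}\Phi_n^{\sigma+1},\qquad\frac12\le\frac{b_{n+1}}{b_n}\le2 .
\]
Put
\[
T_n=\frac1q\Big(pL_n+\log_2\frac{b_n}{b_{n+1}}\Big),\qquad\text{so that}\qquad\frac{p-1}qL_n\le T_n\le\frac{p+1}qL_n .
\]
For $j\in Q_n$ define
\[
\pi_j=\frac12\Big(\frac{\phi_j}{\Phi_n}+\frac1{\#Q_n}\Big),\qquad H_j=T_n\pi_j,\qquad f_j=b_nL_n^\sigma\pi_j^{\sigma+1}.
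\]
Then $\sum_{j\in Q_n}\pi_j=1$, $1/(2L_n)\le\pi_j\le1$ and $f_j\ge(\phi_j/2)^{\sigma+1}$. It follows that
\begin{gather}
2^{j\alpha}f_j^{-\beta}\le CW_j,\qquad\sum_{j\in Q_n}f_jH_j^{-\sigma}=b_n\Big(\frac{L_n}{T_n}\Big)^\sigma\le Cb_n,\label{c1}\\
C^{-1}\le H_j\le CL_n,\qquad\log f_j=\log b_n+O(L_n).\label{c2}
\end{gather}

Choose smooth positive functions $H,f$ on $[1,\infty)$ as follows. They equal $H_1,f_1$ on $[1,2]$. For $j\ge2$ they equal $H_j,f_j$ on $[2^{j-1}+\delta_j,2^j]$, and on $[2^{j-1},2^{j-1}+\delta_j]$ they pass monotonically from $H_{j-1},f_{j-1}$ to $H_j,f_j$. Since $\log2<1$, we can take $\delta_j>0$ so small that
\begin{equation}\label{c3}
\bigg|\int_{2^{j-1}}^{2^j}H\frac{dr}r-H_j\log2\bigg|\le2^{-j},\qquad
\int_{2^{j-1}}^{2^j}f^{-\beta}\frac{dr}r\le f_j^{-\beta},\qquad
\int_{2^{j-1}}^{2^j}\frac f{H^\sigma}\frac{dr}r\le\frac{f_j}{H_j^\sigma}.
\end{equation}
As $L_n$ is nondecreasing and consecutive $b_n$ are comparable, \eqref{c2} also holds for $H(r)$ and $f(r)$ when $2^{j-1}\le r\le2^j$, $j\in Q_n$. For $r\ge1$ set
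\[
y(r)=\int_1^rH\,\frac{d\rho}\rho,\qquad\gamma=e^{-y},\qquad S=\Big(\frac r{H\gamma}\Big)^{p-1},\qquad U=\frac f{r^p(H\gamma)^q}.
\]
We have $-\gamma'=S^{-1/(p-1)}$ and $\gamma\to0$ at infinity, so $\gamma$ is the function defined in \eqref{oneD}. Moreover,
\[
U^{-\beta}S=r^{\alpha-1}f^{-\beta},\qquad\gamma^\sigma US=\frac f{rH^\sigma}.
\]
By \eqref{c1} and \eqref{c3},
\[
\int_{2^{j-1}}^{2^j}U^{-\beta}S\,dr\le CW_j,\qquad\int_1^\infty\gamma^\sigma US\,dr\le C\sum_nb_n<\infty .
\]
Thus Lemma \ref{exist} gives a model counterexample with $V=U(r)$, and the first bound in \eqref{sharp} holds.

Let now $2^{j-1}\le r\le2^j$ with $j\in Q_n$. By \eqref{defect}, $\sum_{l<n}L_l=j+O(L_n)$. Using \eqref{c3} and the definition of $T_l$, we find
\begin{equation}\label{c4}
qy(r)=q\log2\sum_{l<n}T_l+O(L_n)=p\log r-\log b_n+O(L_n).
\end{equation}
Together with \eqref{c2}, this gives
\[
\log U=\log f-p\log r-q\log H+qy=O(L_n),
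\]
which is the second bound in \eqref{sharp}. Finally, $b_n\ge2^{-n}b_1$ and $n\le j$, so \eqref{c2} and \eqref{c4} give $\log S(r)\le C(j+L_n)$. The third bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} ii)]
Let $\varphi_j$ be as in \eqref{cesaro}, so that $\mathcal C(\varphi)<\infty$. In order to control balls rather than annuli, we take
\[
W_j=\inf_{l\ge0}2^{-l}W(2^{j+l-1}),\qquad\text{so that}\qquad
\phi_j=\Big(\frac{2^{j\alpha}}{W_j}\Big)^\kappa\le C\sum_{l\ge0}2^{-\kappa(\alpha-1)l}\varphi_{j+l-1}.
\]
Put $F(N)=\sum_{j=0}^N\varphi_j$. Then
\[
\sum_{j=1}^{2^k}\varphi_{j+l-1}\le F\big((l+1)2^k\big),\qquad
\sum_k2^{-k\sigma}F\big((l+1)2^k\big)^{\sigma+1}\le(2l+2)^\sigma\sum_k2^{-k\sigma}F(2^k)^{\sigma+1},
\]
and the last series converges. Since $\alpha>1$, Minkowski's inequality gives $\mathcal C(\phi)<\infty$. In particular $W_j>0$ for all $j$.

Choose a nondecreasing sequence $N_k\to\infty$, with $N_0=\eps_*$ and $N_{k+1}\le2N_k$, which grows so slowly that
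\[
\sum_kN_k^\sigma\,2^{-k\sigma}\Big(\sum_{j=1}^{2^k}\phi_j\Big)^{\sigma+1}<\infty .
\]
Set $\eps_j=N_k2^{-k}$ for $2^{k-1}<j\le2^k$. Then $(W_j,\eps_j)$ is a profile, its series $\Sigma$ is bounded by the last sum, and $1/\eps_j=o(j)$. By \eqref{sharp}, the counterexample of Theorem \ref{main} ii) has $V=r^{o(1)}$ and polynomial volume growth. If $2^{i-1}\le R\le2^i$ with $i\ge1$, then
\[
\int_{B_R}V^{-\beta}\,d\mu\le C+C\sum_{j\le i}W_j\le C+C\sum_{j\le i}2^{j-i}W(2^{i-1})\le C'W(R).\qedhere
\]
\end{proof}

\begin{exe}\label{ex1}
Let $k>0$ and $R_n=2^{2^n}$. Let $W$ be a nondecreasing function such that, for large $n$,
\[
W(R)=R_n^\alpha(\log R_n)^{-k}\qquad\text{for }R_{n-1}<R\le R_n .
\]
The inner sum in \eqref{cesaro}, taken up to $2^n$, is comparable to $2^{nk\kappa}$. Hence $\mathcal I(W)<\infty$ if and only if $\sum_n2^{n(k/\beta-\sigma)}<\infty$. For every $k\in(0,\sigma\beta)$, Theorem \ref{thm1} ii) thus gives a model counterexample with polynomial volume growth, with $V=r^{o(1)}$, and with
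\begin{equation}\label{seq}
\liminf_{R\to\infty}\frac{(\log R)^k}{R^\alpha}\int_{B_R}V^{-\beta}\,d\mu<\infty .
\end{equation}
This model satisfies \eqref{liminf}. The function $R\mapsto\int_{B_R}V^{-\beta}d\mu$ also satisfies \eqref{dini}, since the contributions of the intervals $[R_n/2,R_n]$ tend to infinity.

The range of $k$ is optimal. Indeed, suppose that \eqref{seq} holds on some manifold with $k=\sigma\beta$, and put $W(R)=\int_{B_R}V^{-\beta}d\mu$. Along a sequence $R\to\infty$, the inner integral in $\mathcal I(W)$ is at least $c(\log R)^{\sigma/(\sigma+1)}$. The tails of the outer integral then do not tend to zero, so $\mathcal I(W)=\infty$. If $V$ or the volume grows at most polynomially, Theorem \ref{thm1} i) excludes nontrivial solutions.
\end{exe}

\begin{exe}
For $\tau=1$, the threshold in Theorem \ref{thm2} ii) is attained on the hyperbolic space $\mathbb H^m$. Let $a\equiv1$, and let $V$ be smooth, positive and radial, with
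\[
V=e^{(m-1)r/\beta}\,r^{-1}(\log r)^{-k/\beta}\qquad\text{for large }r .
\]
Then $\int_{B_R\setminus B_{R/2}}V^{-\beta}d\mu$ is comparable to $R^{1+\beta}(\log R)^k$, and $1+\beta=\alpha-\sigma\beta$. On the other hand, $\gamma^\sigma VS$ is comparable to $r^{-1}(\log r)^{-k/\beta}$. By Theorem \ref{thm2} and Lemma \ref{exist}, inequality \eqref{gen} has a positive solution if and only if $k>\beta$.
\end{exe}

\end{document}
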